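\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\bif{\mathrm{bif}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}

\title[Mutual singularity and local rigidity]{Julia sets and bifurcation loci:\\ mutual singularity and local rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny proved that the Julia set of a regular polynomial endomorphism of $\C^2$, the Julia set of a H\'enon map and the strong bifurcation locus of cubic polynomials are three different sets. We prove that the measures carried by these sets are mutually singular, that they remain so after any local holomorphic change of coordinates, and that this holds for every holomorphic endomorphism of $\P^2$. In every degree, we determine the local symmetries of the strong bifurcation locus and deduce that no open piece of it is biholomorphic to a piece of a Julia set.
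\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 37F10, 37F46, 37F80, 32U15}

\section{Introduction}

Complex dynamics produces fractals both in phase space, as Julia sets, and in parameter space, as bifurcation loci. At small scales the two kinds look alike \cite{Tan}, and it is natural to ask whether they can be told apart. The question can be asked for the sets or for the measures they carry, and globally or locally. In dimension one, much is known.
\begin{itemize}
\item Ghioca, Krieger and Nguyen \cite{GKN} proved that the boundary of the Mandelbrot set is not the Julia set of a polynomial. Luo \cite{Luo} proved that it has no non-trivial local symmetry, so that no open piece of it is biholomorphic to a piece of the Julia set of a rational map.
\item Following Levin \cite{Levin}, Dujardin, Favre and Gauthier \cite{DFG} and Ji and Xie \cite{JX1} showed that local biholomorphisms between equilibrium measures of non-exceptional rational maps are algebraic.
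\end{itemize}

In dimension two, we compare the following objects.
\begin{enumerate}
\item For a holomorphic endomorphism $h$ of $\P^2$ of degree $D>1$, the equilibrium measure $\mu_h$ and its support $J_h$. When $h$ extends a polynomial map of $\C^2$, we call it \emph{polynomial} and write $K_h$ for the set of points of $\C^2$ with bounded orbit.
\item In the space $\C^2$ of critically marked cubic polynomials, the bifurcation measure $\mu_\bif$ and its support $S_\bif$, the strong bifurcation locus.
\item For a generalized H\'enon map $f$, the equilibrium measure $\mu_f$, its support $J_f$, and the set $K_f$ of points with bounded two-sided orbit.
\end{enumerate}
For polynomial $h$, Gauthier and Vigny \cite[Theorems 1.1 and 2.3]{GV} proved that the three sets are pairwise distinct, and equivalently that the three measures are. Their argument starts from a global equality of Green functions. Our main result replaces ``distinct'' by ``mutually singular'', is local, and does not require $h$ to be polynomial.

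\begin{theorem}\label{main}
Let $h$ be any holomorphic endomorphism of $\P^2$ of degree $D>1$ and let $f$ be any H\'enon map. Let $\mu,\mu'$ be two different members of the list $\mu_h,\mu_\bif,\mu_f$, and let $\phi:U\to U'$ be a biholomorphism between open subsets of the corresponding spaces. Then $\phi^*\mu'$ and $\mu|_U$ are mutually singular.
\end{theorem}

Hausdorff dimension does not detect this. The measure $\mu_\bif$ has dimension $2$ \cite{BH}, and so has $\mu_h$ when $h$ is a product of polynomials with connected Julia sets.

A \emph{local isomorphism} between closed sets $X,X'$ is a biholomorphism $\phi:U\to U'$ between open subsets of the ambient manifolds such that $\phi(X\cap U)=X'\cap U'\neq\varnothing$.

\begin{theorem}\label{sets}
Let $h$ and $f$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item $S_\bif$ is not locally isomorphic to $J_h$, nor to $J_f$.
\item If $h$ is polynomial, no local isomorphism between $K_h$ and $K_f$ is defined at a point of $J_h$ or of $J_f$.
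\item $J_h$ and $J_f$ are not locally isomorphic if $f$ is hyperbolic, or if $h$ is polynomial and $J_f$ is disconnected.
\end{enumerate}
\end{theorem}

Since $K_h$ and $K_f$ are the polynomial hulls of $J_h$ and $J_f$, items (1) and (2) contain \cite[Theorem 1.1]{GV}. We expect item (3) to hold for all $h$ and $f$, but we do not prove this. The difficulty is that a local isomorphism of Julia sets need not respect their hulls: it could exchange an inside and an outside.

The statements about $S_\bif$ come from an analogue of Luo's theorem in every degree $d\geq3$. Let $\Gamma_d$ be the finite group of automorphisms of the parameter space $\C^{d-1}$ whose orbits are the affine conjugacy classes (see \S\ref{poly}).

\begin{theorem}\label{luo}
Let $d\geq3$, let $U\subset\C^{d-1}$ be a connected open set meeting $S_\bif$, and let $\sigma:U\to\C^{d-1}$ be holomorphic and injective. The following are equivalent:
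\begin{enumerate}
\item $\sigma^*\mu_\bif$ and $\mu_\bif$ are not mutually singular on $U$;
\item $\sigma(S_\bif\cap U)=S_\bif\cap\sigma(U)$;
\item $\sigma$ is the restriction of an element of $\Gamma_d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $g$ be a dominant holomorphic self-map of a connected complex manifold of dimension $d-1\geq2$, no iterate of which is the identity. Let $\nu$ be a $g$-invariant probability measure. Then $\phi^*\nu\perp\mu_\bif$ for every local biholomorphism $\phi$. If $\supp\nu$ is totally invariant, it is not locally isomorphic to $S_\bif$.
\end{corollary}

This applies to all endomorphisms of $\P^{d-1}$ of degree $>1$ and to all H\'enon--Sibony maps of $\C^{d-1}$. The global inequality $\mu_h\neq\mu_\bif$ for polynomial $h$ and $d\ge4$ is indicated in \cite[\S3.3]{GV}.

The idea common to the proofs is to zoom in, along inverse branches, at a typical point of a set charged by two measures. The second measure turns out to be tame at the scales of the first one. For $\mu_\bif$, the zoom produces a local isomorphism between two one-dimensional equilibrium measures. From there we follow the route of \cite{Luo,JX2,GV} through invariant curves. For $\mu_h$ and $\mu_f$, the zoom shows that $\mu_h$ is locally a product measure, and we prove that $\mu_f$ is singular with respect to every product measure.

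Two other lines of work are close to ours.
\begin{itemize}
\item Vigny \cite{Vigny}, Dujardin \cite{Du2} and Zhang \cite{Zhang} study pairs of maps \emph{of the same kind} sharing a Julia set or an equilibrium measure globally. Cantat and Dujardin \cite{CD} rule out smooth slices and global invariant foliations for H\'enon maps. We use their theorem on slices.
\item Bianchi and He \cite{BH} and, as reported there, Ji and Xie have described $\mu_\bif$-typical parameters, including transversality of the critical orbits. We do not use these results. The large-scale property we need, Proposition~\ref{branches}, gets a direct proof here.
\end{itemize}

Section~\ref{players} introduces the objects and explains how to pass from sets to measures. Section~\ref{seczoom} sets up the zoom. Section~\ref{secbif} proves Theorem~\ref{luo} and Corollary~\ref{cor}, hence all our statements about $S_\bif$. Section~\ref{sechenon} compares H\'enon maps with endomorphisms.

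\section{The players}\label{players}

We use Bedford--Taylor theory \cite{Dem}, in particular the Chern--Levine--Nirenberg (CLN) inequalities. Monge--Amp\`ere measures of locally bounded plurisubharmonic (psh) functions give no mass to pluripolar sets. We write $\omega$ for the Fubini--Study form. We need three more facts, in dimension $k$.
\begin{itemize}
\item[(F1)] If $w\le v$ are bounded and psh, then $(dd^cw)^k\le(dd^cv)^k$ on $\{w=v\}$.
\item[(F2)] (Dinew \cite{Dinew}.) Let $u,v$ be bounded and psh, and let $\mu$ give no mass to pluripolar sets. If $(dd^cu)^k\ge\theta\mu$ and $(dd^cv)^k\geq\mu$, then $dd^cu\wedge(dd^cv)^{k-1}\ge\theta^{1/k}\mu$.
\item[(F3)] (Rossi, see \cite[\S2.1]{Stout}.) Let $K$ be the polynomial hull of a compact set $X$ and let $W$ be a bounded open set. A function psh near $\overline W$ attains its maximum over $K\cap\overline W$ on $(X\cap\overline W)\cup(K\cap\partial W)$.
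\end{itemize}

\subsection{Endomorphisms}
The Green current $T_h=\lim D^{-n}(h^n)^*\omega$ has continuous local potentials, which are uniform limits of potentials of $D^{-n}(h^n)^*\omega$. The measure $\mu_h=T_h^2$ is ergodic and $h^*\mu_h=D^2\mu_h$. The set $J_h$ is totally invariant, and repelling periodic points are dense in it \cite{Sib,BD}. If $h$ is polynomial, $\mu_h=(dd^cG_h)^2$, where $G_h\ge0$ is continuous and psh, and $\{G_h=0\}=K_h$.

\subsection{H\'enon maps}
Let $q>1$ be the degree of $f$. The Green functions $G^\pm\geq0$ are continuous, psh, and pluriharmonic where positive. They satisfy $G^\pm\circ f^{\pm1}=qG^\pm$. Put $K^\pm=\{G^\pm=0\}$ and $G_f=\max(G^+,G^-)$. The function $G_f$ is proper and $K_f=\{G_f=0\}$. The measure
\[\mu_f=dd^cG^+\wedge dd^cG^-=(dd^cG_f)^2\]
is mixing and hyperbolic. Moreover $J_f\subset\partial K^+\cap\partial K^-$, and saddle points are dense in $J_f$ \cite{BS1,BLS}. We call $f$ hyperbolic if $\partial K^+\cap\partial K^-$ is a hyperbolic set. In that case this set equals $J_f$.

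\subsection{Polynomials of degree $d$}\label{poly}
Let $k=d-1\ge2$. For $t=(c_2,\dots,c_k,y)\in\C^k$, put $c_1=0$ and
\[P_t(z)=y+\int_0^z\prod_{i=1}^k(w-c_i)\,dw.\]
The group $\Gamma_d$ acts by reordering the critical points (and translating the first one to $0$) and by conjugating with $(d-1)$-th roots of unity.

Let $G_t$ be the Green function of $P_t$. Put $G_i(t)=G_t(c_i)$, $T_i=dd^cG_i$ and $G_\bif=\max_iG_i$. We use the following results of Dujardin and Favre \cite[\S6]{DF1}. One has $\supp T_i\subset\{G_i=0\}$ and $T_i\wedge T_i=0$. The measure $\mu_\bif=(dd^cG_\bif)^k$ is non-zero and proportional to $T_1\wedge\dots\wedge T_k$; its normalization plays no role here. The connectedness locus $\mathcal C=\{G_\bif=0\}$ is the polynomial hull of $S_\bif$. Finally,
\[G_t(z)\le\log^+\max(|z|,\|t\|)+O(1),\qquad \log^+\|t\|\le d\,G_\bif(t)+O(1).\]

Define $\Phi_n(t)=(P_t^n(c_1),\dots,P_t^n(c_k))$, a polynomial map of degree at most $d^n$. The last two inequalities give $(d^n-d)G_\bif\le\log^+\|\Phi_n\|+O(1)$. Hence $\Phi_n$ is proper for $n\ge2$. Also, for each $R$, the set $\{\|\Phi_n\|\le R\}$ lies in the compact set $\{G_\bif\le1\}$ when $n$ is large. Since $G_t(z)-\log^+|z|$ is bounded locally uniformly in $t$, there is $C_0$ such that
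\begin{equation}\label{C0}
\big|d^nG_\bif-\log^+\|\Phi_n\|\big|\le C_0\quad\text{on }\{G_\bif\le1\}.
\end{equation}

\subsection{From sets to measures}
The next lemma is a local form of Levenberg's comparison of extremal measures \cite{Levenberg}.

\begin{lemma}\label{roof}
Let $u,v\ge0$ be continuous psh functions on an open subset of $\C^k$, with $(dd^cu)^k\neq0$. Let $X$ be the union of the supports of $(dd^cu)^k$ and $(dd^cv)^k$. If $X\subset\{v=0\}\subset\{u=0\}$, then these two measures are not mutually singular.
\end{lemma}

\begin{proof}
Take a relatively compact ball $B$ charged by $(dd^cu)^k$. For $C>0$, let $w_C$ be the largest psh function on $B$ below $\min(u,Cv)$. The number $\eps_C=\max_{\overline B}(u-Cv)^+$ tends to $0$ as $C\to\infty$, and $\max(0,u-\eps_C)\le w_C\le u$. So $(dd^cw_C)^k\neq0$ for large $C$.

On $B\setminus X$, both $u$ and $v$ are maximal. The balayage of $w_C$ in a small ball of this set therefore stays below $\min(u,Cv)$, so $w_C$ is maximal there too. On $X$ we have $w_C=u=Cv=0$. By (F1), $(dd^cw_C)^k$ is bounded above by both $(dd^cu)^k$ and $C^k(dd^cv)^k$.
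\end{proof}

\section{Zooming in at typical points}\label{seczoom}

We treat two cases together:
\[(\mu,\Phi_n,N)=(\mu_\bif,\Phi_n,d^n)\ \text{ on }\C^k,\qquad(\mu,\Phi_n,N)=(\mu_h,h^n,D^n)\ \text{ on }\P^k,\ k=2.\]
For a ball $B$ in a coordinate chart, $sB$ is the concentric ball with $s$ times the radius. In both cases the following hold.
\begin{itemize}
\item[(a)] The fibers of $\Phi_n$ have at most $N^k$ points, and the sets $\Phi_n(\supp\mu)$ stay in a fixed compact set.
\item[(b)] The currents $N^{-1}\Phi_n^*\omega$ have locally uniformly bounded potentials.
\item[(c)] Fix $B$. For large $n$ and every inverse branch $\gamma$ of $\Phi_n$ on $8B$, one has $N^k\gamma^*\mu=(dd^cg_\gamma)^k$ with $g_\gamma$ psh and bounded independently of $n$ and $\gamma$. By CLN, $\mu(\gamma(4B))=O(N^{-k})$.
\end{itemize}
In (c), $g_\gamma$ is $NG_\bif\circ\gamma$ in the first case and a local potential of $T_h$ in the second.

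\subsection{Inverse branches}

\begin{proposition}\label{branches}
For every $\eps>0$ there are $r>0$ and $\eta_n\to0$ with the following property. For large $n$ and all $t$ outside a set of $\mu$-measure at most $\eps$, the map $\Phi_n$ has an inverse branch on the ball $B(\Phi_n(t),r)$ which sends $\Phi_n(t)$ to $t$ and whose image has diameter at most $\eta_n$.
\end{proposition}

For $\mu_h$ this follows from the theorem of Briend and Duval \cite{BD}: along almost every backward orbit, the inverse branches are defined on a ball of positive radius and contract exponentially.

For $\mu_\bif$, let $\delta_n(t)$ be the radius of the largest ball centered at $\Phi_n(t)$ that carries an inverse branch through $t$. We first estimate $\delta_n$ against a smooth measure by counting ramification points, as in \cite{BD2,DS}. Oka's lemma then transfers the estimate to $\mu_\bif$.

\begin{lemma}\label{oka}
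The integrals $\int\log^+(1/\delta_n)\,d\mu_\bif$ are bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
We drop the index $n$. Constants below do not depend on $n$ unless stated otherwise. Put $\Lambda=\log^+(1/\delta)$ and $\Delta=\det D\Phi$, a non-zero polynomial of degree at most $kN$. The map $\Phi$ makes $\Omega=\{\Delta\ne0\}$ a Stein Riemann domain over $\C^k$, and $\delta$ is its boundary distance.

For $v\in\C^k$, let $\delta(t,v)$ be the supremum of the $r$ such that the disc $\zeta\mapsto\Phi(t)+\zeta v$, $|\zeta|<r$, lifts to $\Omega$ through $t$. By Oka's lemma \cite[\S2.2]{JP}, $\Lambda$ is psh on $\Omega$, and $v\mapsto-\log\delta(t,v)$ is psh and logarithmically homogeneous. On the unit sphere, the supremum of such a function exceeds its mean by at most a dimensional constant. As $\delta(t)=\inf_{\|v\|=1}\delta(t,v)$, we get
\begin{equation}\label{mean}
\Lambda(t)\le C+\int_{\|v\|=1}\log^+\frac1{\delta(t,v)}\,dv .
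\end{equation}
The inverse function theorem gives $\delta\ge c|\Delta|^2$ locally, with $c>0$ depending on $n$. So $H=\Lambda+2\log|\Delta|$ is locally bounded above, and it extends to a psh function on $\C^k$.

\smallskip
\emph{Step 1: a smooth measure.} Fix a unit vector $v$. For almost every line $L$ of direction $v$, the curve $\Phi^{-1}(L)$ is smooth and is a finite branched covering of $L$. Its ramification divisor is cut out by $\Delta$, so it has degree at most $kN^k$ by B\'ezout's theorem.

If $t\in\Phi^{-1}(L)$ and $\delta(t,v)<r$, then some segment of length $<r$ starting at $\Phi(t)$ has a lift from $t$ which ends at its first ramification point $\xi$. If $\xi$ has local degree $m$, at most $m\le2(m-1)$ points of any given fiber are joined to $\xi$ in this way. Therefore
\[\int_L\#\{t\in\Phi^{-1}(z):\delta(t,v)<r\}\,d\mathrm{Area}(z)\le2\pi kN^kr^2.\]
Integrate over $L$, then against $dr/r$ on $(0,1)$, then over $v$. By \eqref{mean}, for every $R$,
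\begin{equation}\label{smooth}
\int_{\{\|\Phi\|\le 2R\}}\Lambda\ \Phi^*\mathrm{Leb}\le C_RN^k .
\end{equation}

\emph{Step 2: transfer to $\mu_\bif$.} Fix $R$ with $\log R>3C_0+2$. Set
\[\psi_1=\begin{cases}\max\big(\tfrac N2G_\bif,\ \log\|\Phi\|-C_0-1\big)&\text{if }\|\Phi\|\le R,\\ \log\|\Phi\|-C_0-1&\text{otherwise.}\end{cases}\]
By \eqref{C0}, for large $n$ this function is continuous and psh, and it equals $\frac N2G_\bif$ near $\mathcal C$. Choose a smooth psh function $\chi\ge\log\max(\|z\|,R)$ equal to $\log\|z\|$ for $\|z\|\ge2R$, and put $\psi_2=\chi\circ\Phi-C_0-1$. Then $0\le\psi_2-\psi_1\le C$, and $\psi_2-\psi_1$ has compact support.

The measures $\nu_i=(dd^c\psi_i)^k$ have compact support and $\nu_1\ge(N/2)^k\mu_\bif$. By \eqref{smooth}, $\int\Lambda\,d\nu_2\le CN^k$. Let $\Theta=\sum_{j=0}^{k-1}(dd^c\psi_1)^j\wedge(dd^c\psi_2)^{k-1-j}$. For every psh function $w$, integration by parts gives
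\[\int w\,d(\nu_2-\nu_1)=\int(\psi_2-\psi_1)\,dd^cw\wedge\Theta .\]
For $w=H$ this is non-negative. For $w=\log|\Delta|$ it is at most $CN^k$, because $\psi_1/N$, $\psi_2/N$ and $\log|\Delta|/(kN)$ belong to the Lelong class. Hence $\int\Lambda\,d\nu_1\le\int\Lambda\,d\nu_2+CN^k\le C'N^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{branches} for $\mu_\bif$]
By Lemma~\ref{oka}, there is $r>0$ such that $\delta_n\ge10r$ outside a set of measure $\eps/2$, for all large $n$. Cover the compact set in (a) by finitely many balls $B$ of radius $r$. If $\Phi_n(t)\in B$ and $\delta_n(t)\geq10r$, the branch through $t$ is defined on $8B$.

Distinct branches $\gamma$ on $8B$ have disjoint images, contained in $\{G_\bif\le1\}$. Thus
\[\sum_\gamma\int_{8B}\gamma^*\omega\wedge\omega^{k-1}\le\int_{\C^k}\omega\wedge\Phi_n^*\omega^{k-1}\le N^{k-1}.\]
At most $N^{k-1/2}$ terms of this sum exceed $N^{-1/2}$. By (c), the corresponding sets $\gamma(B)$ have total measure $O(N^{-1/2})$. For the other branches, the mean value inequality gives $\|D\gamma\|=O(N^{-1/4})$ on $2B$.
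\end{proof}

\subsection{A second measure is tame at the same scales}

\begin{proposition}\label{zoom}
Let $\nu$ be a Radon measure on an open set $U$ which is not singular with respect to $\mu$. Let $u\ge0$ be a continuous psh function on $U$ vanishing on $\supp\nu$. Let $F\subset U$ have full $\mu$-measure in $U$. Then there are a ball $B$, a point $t_*\in F$, constants $a,c>0$ and, for an infinite set of integers $n$, inverse branches $\gamma_n:2B\to U$ of $\Phi_n$ such that:
\begin{enumerate}
\item $\gamma_n\to t_*$ uniformly;
\item the functions $Nu\circ\gamma_n$ are uniformly bounded on $2B$;
\item $N^k\gamma_n^*\mu(B)\ge a$, and $N^k\gamma_n^*(\nu-c\mu)\to0$ in total variation on $2B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lusin's theorem there is a compact set $E\subset F$ with $\mu(E)>0$ such that $\nu|_E=\theta\mu|_E$ with $\theta$ continuous and positive. We may assume $E=\supp(\mu|_E)$, so that $u=0$ on $E$. Put $\rho=(\mu+\nu)|_{U\setminus E}$.

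Apply Proposition~\ref{branches} with $\eps=\mu(E)/2$, and cover the compact set in (a) by finitely many small balls. By the pigeonhole principle we find one ball $B$, a number $a>0$ and, for infinitely many $n$, a family of inverse branches $\gamma$ on $8B$ with images of diameter at most $\eta_n$, such that $\sum_\gamma\mu(E\cap\gamma(B))\ge2a$. Discard those with $\mu(E\cap\gamma(B))<aN^{-k}$. By (a) and (c), at least $a'N^k$ branches remain, for some fixed $a'>0$.

Their images are disjoint and lie in the $\eta_n$-neighborhood $E_n$ of $E$. By (b) and CLN,
\[\sum_\gamma\int_{4B}\gamma^*(dd^cu)\wedge\omega^{k-1}\le\int_{E_n}dd^cu\wedge\Phi_n^*\omega^{k-1}=O(N^{k-1}).\]
Also $\sum_\gamma\rho(\gamma(4B))\le\rho(E_n)\to0$. So one of these branches, $\gamma_n$, satisfies both
\[\int_{4B}dd^c(Nu\circ\gamma_n)\wedge\omega^{k-1}=O(1)\quad\text{and}\quad\rho(\gamma_n(4B))=o(N^{-k}).\]
Along a subsequence, $\gamma_n\to t_*\in E$. Items (1) and (3) follow, with $c=\theta(t_*)$.

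The mass bound allows us to write $Nu\circ\gamma_n=H_n+v_n$ on $3B$, where $H_n$ is pluriharmonic and $v_n\le0$ is psh and bounded in $L^1(3B)$. Then $H_n\ge0$, and $H_n=|v_n|$ on $\gamma_n^{-1}(E)$. By (c) and CLN,
\[a\inf_BH_n\le\int_B|v_n|\,(dd^cg_{\gamma_n})^k=O(1).\]
Harnack's inequality bounds $H_n$, and hence $Nu\circ\gamma_n$, on $2B$.
\end{proof}

\section{The strong bifurcation locus is nowhere a Julia set}\label{secbif}

\subsection{Generic polynomials are not related by an invariant curve}
Call a polynomial of degree $d\ge3$ \emph{free} if its critical points are simple, their orbits are infinite and pairwise disjoint, and no affine map other than the identity preserves its Julia set.

The non-free parameters lie in countably many proper algebraic sets. Indeed, no critical orbit relation holds identically, since $T_1\wedge\dots\wedge T_k\neq0$. And a polynomial with a symmetric Julia set is conjugate to some $z^rS(z^m)$ with $m\geq2$.

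Statements like the next one are known (see \cite{FG,JX3}). We include a proof.

\begin{lemma}\label{free}
Let $P,Q$ be free of degree $d$. Suppose that an irreducible curve $Z\subset\P^1\times\P^1$ dominates both factors and is invariant under $(P^a,Q^b)$, with $a,b\geq1$. Then $P$ and $Q$ are affinely conjugate.
\end{lemma}

\begin{proof}
Let $R$ be the induced map on the normalization of $Z$, and let $\pi$ be the first projection. Then $\pi\circ R=P^a\circ\pi$, and $\deg R=d^a=d^b$. The finite set $\pi^{-1}(\infty)$ is totally invariant under $R$, so the normalization is $\P^1$ and this set has at most two points. If it had two, $R$ would be a power map and $P$ would be postcritically finite. Hence $R$ and $\pi$ are polynomials in a suitable coordinate.

We use Engstrom's theorem \cite{Eng}: if $A\circ C=B\circ D$ are non-constant polynomials, then $A=V\circ\tilde A$ and $B=V\circ\tilde B$ with $\deg V=\gcd(\deg A,\deg B)$ and $\tilde A\circ C=\tilde B\circ D$. Apply it to $\pi\circ R=P\circ(P^{a-1}\circ\pi)$. The polynomial $P$ is indecomposable, as it has $d-1$ distinct finite critical values. So either $\gcd(\deg\pi,d)=1$, or $\pi=P\circ\tilde\pi$ with $\tilde\pi\circ R=P^a\circ\tilde\pi$. By induction we may assume the former.

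The curve $\{P^a(x)=\pi(w)\}$ is then irreducible, so $(\pi,R)$ maps $\C$ onto it. Let $\mathcal V$ be the set of finite critical values of $\pi$. Comparing local degrees shows that if $P^a(x)\in\mathcal V$ and $(P^a)'(x)\neq0$, then $x\in\mathcal V$. Every point has a non-critical preimage under $P$, hence under $P^a$. So if the finite set $\mathcal V$ is non-empty, it contains a periodic point. This point is not postcritical, so its whole backward orbit under $P^a$ lies in $\mathcal V$, which is absurd. Thus $\deg\pi=1$.

So $R$ is conjugate to $P^a$, and likewise to $Q^a$. After an affine conjugacy, $P^a=Q^a$. By Engstrom's theorem, $Q=P\circ\ell$ with $\ell$ affine. As $P$ and $Q$ have the same Julia set, $\ell$ preserves it, and so $\ell=\mathrm{id}$.
\end{proof}

\subsection{Local symmetries of the measure}
Write $\mu_P=dd^cG_P$ for the equilibrium measure of a polynomial $P$. We use the following case of \cite[Theorem 1.7]{JX1}.

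\begin{theorem}[Ji--Xie]\label{JX}
Let $P,Q$ be polynomials of degree at least $2$, with $P$ not postcritically finite. Let $\psi$ be holomorphic and injective on a round disc meeting the Julia set of $P$, with $\psi^*\mu_Q=c\mu_P$ there and $c>0$. Then the graph of $\psi$ lies in an irreducible algebraic curve which is preperiodic under $(P^a,Q^b)$ for some $a,b\ge1$.
\end{theorem}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{luo}]
Suppose that $\sigma$ is not the restriction of an element of $\Gamma_d$. Let $F$ be the set of $t\in U$ such that $P_t$ and $P_{\sigma(t)}$ are free and not conjugate. Its complement lies in countably many proper analytic sets, so $F$ has full measure.

The Monge--Amp\`ere measures of $\sum_jG_j\circ\sigma$ and $\sum_lG_l$ are positive multiples of $\sigma^*\mu_\bif$ and $\mu_\bif$. By (F2), there are indices $i,j$ such that
\[\nu=\sigma^*T_j\wedge\bigwedge_{l\ne i}T_l\]
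is not singular with respect to $\mu_\bif$. The function $u=G_j\circ\sigma$ vanishes on $\supp\nu$. Apply Proposition~\ref{zoom}, and put $P=P_{t_*}$ and $Q=P_{\sigma(t_*)}$.

Let $\psi_n$ be the $j$-th coordinate of $\Phi_n\circ\sigma\circ\gamma_n$. For $z\in2B$,
\[NG_l(\gamma_n(z))=G_{\gamma_n(z)}(z_l),\qquad Nu(\gamma_n(z))=G_{\sigma(\gamma_n(z))}(\psi_n(z)).\]
The first function converges uniformly to $G_P(z_l)$. The second is bounded, so a subsequence of $\psi_n$ converges to a holomorphic function $\psi$. In the limit, item (3) of Proposition~\ref{zoom} reads
\[dd^c(G_Q\circ\psi)\wedge\bigwedge_{l\ne i}dd^cG_P(z_l)=c'\mu_P^{\otimes k}\neq0\quad\text{on }2B,\]
with $c'>0$. Disintegrate with respect to $z'=(z_l)_{l\neq i}$. For $\mu_P^{\otimes(k-1)}$-almost every $z'$, we get $\psi(\cdot,z')^*\mu_Q=c'\mu_P$ on the corresponding slice of $2B$.

Choose a slice where this measure is non-zero, and in it a small disc meeting the Julia set of $P$ on which $\psi(\cdot,z')$ is injective. Theorem~\ref{JX} gives a preperiodic curve. One of its images is periodic and dominates both factors. By Lemma~\ref{free}, $P$ and $Q$ are conjugate, which contradicts $t_*\in F$.
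\end{proof}

\subsection{Local symmetries of the set}

\begin{lemma}\label{hull}
Let $U$ be an open set meeting $S_\bif$, and let $u\ge0$ be a continuous psh function on $U$ vanishing on $S_\bif\cap U$. Then $u$ vanishes on $\mathcal C\cap U'$ for some open set $U'\subset U$ meeting $S_\bif$.
\end{lemma}

\begin{proof}
By Dujardin \cite[Corollary 0.2]{Du1}, there is $t_0\in S_\bif\cap U$ at which all critical points fall transversely onto repelling cycles. This means that there are $m\geq0$ and repelling periodic points $z_i(t)$ such that the functions $P_t^m(c_i)-z_i(t)$ are local coordinates centered at $t_0$.

We first build small puzzle pieces, using standard facts from \cite{DH}. The filled Julia set of $P_{t_0}$ is a dendrite. Call a point \emph{tame} if it is preperiodic and its orbit contains no critical point. Every arc of the dendrite has a tame point in its interior. Indeed, every interior point of the arc eventually falls into the Hubbard tree, so by Baire's theorem a subarc does. The dynamics on the tree is Markov and expanding. Hence some image of this subarc contains infinitely many periodic points, and only finitely many of them are postcritical.

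Consequently, any point of the dendrite other than $z_i(t_0)$ is separated from $z_i(t_0)$ by external rays landing at a tame point. By compactness, finitely many such rays and a low equipotential cut out an arbitrarily small open neighborhood $Y_i$ of $z_i(t_0)$. Its boundary meets the filled Julia set in finitely many tame points. This boundary moves holomorphically for $t$ near $t_0$, and it meets the filled Julia set of $P_t$ only at the continuations of these points.

Take $Y_i$ inside a linearization domain, and use linearizing coordinates at $z_i(t)$ depending holomorphically on $t$. Let $\lambda_i(t)$ be the multiplier. In these coordinates, let $w_i(t)$ be the position of $P_t^m(c_i)$, let $Y_i(t)\ni0$ be the moving piece, and let $e_{i,s}(t)\neq0$ be the continuations of the tame boundary points. The $w_i$ are coordinates on a small neighborhood $U_0\subset U$ of $t_0$. For large $n$,
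\[W=\{t\in U_0:\ \lambda_i(t)^nw_i(t)\in Y_i(t)\text{ for all }i\}\]
is an open neighborhood of $t_0$, relatively compact in $U_0$.

For $t\in\mathcal C$ the critical orbits are bounded. Hence the holomorphic function $\Xi=\prod_{i,s}(\lambda_i^nw_i-e_{i,s})$ vanishes on $\mathcal C\cap\partial W$, while $\Xi(t_0)\neq0$. Normalize it so that $|\Xi|\le1$ on $\overline W$. By (F3), $u+\eps\log|\Xi|\le0$ on $\mathcal C\cap W$ for all $\eps>0$. So $U'=W\setminus\{\Xi=0\}$ has the required property.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{luo}]
Assume (2). Then $u=G_\bif\circ\sigma$ vanishes on $S_\bif\cap U$, hence on $\mathcal C\cap U'$ by Lemma~\ref{hull}. Lemma~\ref{roof}, applied on $U'$ with $v=G_\bif$, gives (1). Finally, (3) implies (2) because $\Gamma_d$ permutes the functions $G_i$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
Let $\phi$ be a biholomorphism, defined on $U\subset\C^{d-1}$, which contradicts one of the two assertions. Proper analytic sets are $\mu_\bif$-negligible and nowhere dense in $S_\bif$. So we may shrink $U$ and assume that it is disjoint from its images under the non-trivial elements of $\Gamma_d$. For the same reason we may avoid the critical sets of the maps $\sigma_n=\phi^{-1}\circ g^n\circ\phi$.

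For the first assertion, let $E\subset U$ be a set of positive measure on which $\phi^*\nu$ and $\mu_\bif$ are equivalent. By Poincar\'e recurrence, there are $n\ge1$ and a ball $U'$ on which $\sigma_n$ is defined and injective, such that $E'=E\cap\sigma_n^{-1}(E)\cap U'$ has positive measure. For Borel sets $A\subset E'$, invariance gives $\nu(g^n(\phi(A)))\ge\nu(\phi(A))$. Hence $\mu_\bif|_{E'}\ll\sigma_n^*\mu_\bif$, and $\sigma_n|_{U'}$ satisfies (1) of Theorem~\ref{luo}.

For the second assertion, recurrence gives $n\geq1$ and a ball $U'$ meeting $S_\bif$ on which $\sigma_n$ is defined and injective. By total invariance, $\sigma_n|_{U'}$ satisfies (2) of Theorem~\ref{luo}.

In both cases $\sigma_n|_{U'}$ is the restriction of an element of $\Gamma_d$, and it maps $U'$ into $U$. So it is the identity, and $g^n=\mathrm{id}$, a contradiction. \qed

\medskip
Taking $d=3$ gives Theorem~\ref{sets}(1) and the cases of Theorem~\ref{main} that involve $\mu_\bif$.

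\section{The measure of a H\'enon map is singular with respect to that of an endomorphism}\label{sechenon}

\subsection{Slices of the Julia set}
We recall some results of \cite{BLS}. For $\mu_f$-almost every $z$ there is an Oseledets splitting $E^u(z)\oplus E^s(z)$. The unstable manifold of $z$ is parametrized by an injective entire curve $\psi_z^u$, chosen measurably, with $\psi^u_z(0)=z$ and derivative of norm $1$ at $0$. Put
\[g^u_z=G^+\circ\psi^u_z,\qquad m_z^u=dd^cg_z^u,\qquad A^u_z=\supp m^u_z=\partial\{g^u_z>0\}.\]
The measure $m_z^u$ has no atoms. For $n\in\Z$,
\begin{equation}\label{scale}
q^ng^u_z(\zeta)=g^u_{f^n(z)}(\lambda_n\zeta),\qquad|\lambda_n|=\|Df^n|_{E^u(z)}\|=e^{n\chi+o(n)},\quad\chi>0.
\end{equation}
Define $\psi_z^s,g^s_z,m^s_z,A_z^s$ in the same way, using $f^{-1}$ and $G^-$.

Up to a null set, $J_f$ is a countable union of Pesin boxes. On a Pesin box $\mathcal P$, the local stable and unstable manifolds form two transverse laminations, and $\mathcal P$ has a product structure. For almost every $z\in\mathcal P$, the measure $\mu_f|_{\mathcal P}$ is proportional to the product of the parts of $m_z^u$ and $m_z^s$ carried by the two plaques of $\mathcal P$ through $z$. Since the tangent directions of the laminations are continuous, the product map satisfies
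\begin{equation}\label{bracket}
[z_1,z_2]=z_1+z_2-z+o(\|z_1-z\|+\|z_2-z\|)
\end{equation}
for $z_1$ in the unstable plaque and $z_2$ in the stable plaque of $z$.

Call $z$ \emph{regular} if $0\in A_z^u\cap A^s_z$ and, for each $g\in\{g^u_z,g^s_z\}$, there is $C$ such that $\max_{|\zeta|\le R}g\le R^C$ for arbitrarily large $R$. By \eqref{scale} and recurrence, almost every point is regular.

We use the following theorem of Cantat and Dujardin \cite[Theorem C and \S2]{CD}: \emph{for a holomorphic disc $\Sigma\subset\C^2$, the support of $dd^c(G^\pm|_\Sigma)$ is never a non-empty $C^1$ curve.}

\begin{lemma}\label{split}
Let $z',z''$ be regular. Suppose that $A^u_{z'}\times A^s_{z''}\subset\C^2$ is also a product of two sets with respect to a splitting $\C^2=L_1\oplus L_2$ into complex lines. Then $L_1$ and $L_2$ are the coordinate axes.
\end{lemma}

\begin{proof}
Write $A=A^u_{z'}$ and $A'=A^s_{z''}$. Let $\Pi$ be the projection onto $L_1$ along $L_2$. If $p_1,p_2\in A\times A'$, then $p_1+\Pi(p_2-p_1)\in A\times A'$.

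Suppose that the vertical axis is neither $L_1$ nor $L_2$. Then the first coordinate $\kappa$ of $\Pi(0,1)$ is non-zero. Taking $\{p_1,p_2\}=\{(\xi,0),(\xi,\eta)\}$ shows that $A$ is invariant under the translations by $\pm\kappa\eta$ for all $\eta\in A'$. As $0$ is not isolated in $A'$, the closed group of translations preserving $A$ contains a real line. So $A$ is a union of parallel real lines.

If $A$ contained three of them, some component of $\{g^u_{z'}>0\}$ would be a strip. A positive harmonic function on a strip which vanishes on the boundary grows exponentially, and this contradicts regularity. So $A$ consists of one or two lines, which contradicts the theorem of Cantat and Dujardin. The horizontal axis is treated in the same way.
\end{proof}

\subsection{The Oseledets splitting is not holomorphic}
The use of a holomorphic metric of constant curvature in the next proof goes back to Ghys \cite{Ghys}.

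\begin{lemma}\label{nofol}
There is no holomorphic chart in which $E^u$ is horizontal and $E^s$ is vertical on a set of positive $\mu_f$-measure.
\end{lemma}

\begin{proof}
Suppose that $\Psi$, an embedding of a bidisc with coordinates $(x,y)$ into $\C^2$, is such a chart, and let $E$ be the set in question. We identify $E$ with $\Psi^{-1}(E)$.

If $z$ and $f^n(z)$ lie in $E$, we call the germ at $z$ of $R=\Psi^{-1}\circ f^n\circ\Psi$ a \emph{return map}. Its differential is diagonal on $E\cap f^{-n}(E)$, and $\mu_f$ gives no mass to analytic sets. So after removing a null set from $E$, every return map has the form $R(x,y)=(\alpha(x),\beta(y))$.

\smallskip
\emph{Step 1: normal form.} Write $\Psi^*(dz_1\wedge dz_2)=\rho\,dx\wedge dy$, and let $j$ be the constant Jacobian of $f$. A return map satisfies $(\rho\circ R)\,\alpha'\beta'=j^n\rho$. Hence the curvature $\kappa=\rho^{-1}\partial_x\partial_y\log\rho$ satisfies $\kappa\circ R=j^{-n}\kappa$. So $\kappa|_E$ extends to a measurable function $\tilde\kappa$ with $\tilde\kappa\circ f=j^{-1}\tilde\kappa$. Since $\mu_f$ is mixing, $\tilde\kappa$ is constant almost everywhere, and $j=1$ if this constant is non-zero. Therefore $\kappa$ is constant on the bidisc.

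Shrink the bidisc and $E$, and change the coordinates $x$ and $y$ separately. By Liouville's formula we reach one of two cases.
\begin{itemize}
\item $\rho=1$. Then $\alpha$ and $\beta$ are affine. Put $M=\C^2$.
\item $\rho=c\,(x-y)^{-2}$ with $c\ne0$, and $j=1$. Then $\alpha$ and $\beta$ are restrictions of the same M\"obius map. Put $M=(\P^1\times\P^1)\setminus\{x=y\}$.
\end{itemize}
In both cases, the horizontal and vertical curves of $M$ form two bundles of affine lines. The return maps extend to automorphisms of $M$ preserving both bundles.

\smallskip
\emph{Step 2: $\Psi$ extends holomorphically to $M$.} For almost every $z\in E$ there are $n_i\to\infty$ such that $z_i=f^{-n_i}(z)$ lies in $E$ and tends to $z$. Let $R_i$ be the return map sending $z_i$ to $z$. Its horizontal derivative at $z_i$ tends to $\infty$ and its vertical derivative tends to $0$.

The map $R_i$ is affine between horizontal lines, and $\Psi=f^{n_i}\circ\Psi\circ R_i^{-1}$ near $z$. This identity extends $\Psi$ to arbitrarily large discs of the horizontal line through $z$. So $\Psi$ is entire along this line. Using forward returns, it is also entire along the vertical line through $z$. As $\mu_f$ gives no mass to pluripolar sets, these lines form non-polar families.

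We now use Hartogs' lemma: a holomorphic function on a bidisc $\Delta_1\times\Delta_2$, which is entire in the first variable for a non-polar set of values of the second, extends to $\C\times\Delta_2$. It extends $\Psi$ to the union $M'$ of the horizontal lines meeting the bidisc. The set $M'$ meets every vertical line in a non-empty connected set. Consider the vertical lines having a neighborhood, saturated by vertical lines, to which $\Psi$ extends. By the same lemma they form a non-empty, open and closed family. So $\Psi$ extends to $M$.

The identities $\Psi\circ R=f^n\circ\Psi$ and $\Psi^*(dz_1\wedge dz_2)=\rho\,dx\wedge dy$ persist on $M$.

\smallskip
\emph{Step 3: a non-zero period.} The form $dz_1\wedge dz_2$ is exact. In the second case, however, $(x-y)^{-2}dx\wedge dy$ restricts to $(1+|x|^2)^{-2}dx\wedge d\bar x$ on the sphere $\{y=-1/\bar x\}\subset M$. Its integral is non-zero, a contradiction.

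In the first case $\Psi$ is a local biholomorphism, so its group of periods $\mathcal L\subset\C^2$ is discrete. For large $i$, the affine map $R_i$ is a saddle, and its unique fixed point tends to $z$. Using two different points $z$, we get saddle return maps $R,R'$ with different fixed points. They do not commute, and their linear parts are diagonal. So their commutator is a translation by some $v\neq0$, and $v\in\mathcal L$.

The linear part $L$ of $R$ satisfies $L(\mathcal L)=\mathcal L$. By discreteness, $v$ is not an eigenvector of $L$. Then $\Psi$ induces a map from the torus $(\R v+\R Lv)/(\Z v+\Z Lv)$ to $\C^2$, along which the integral of $dz_1\wedge dz_2$ is $\det(v,Lv)\neq0$. This is again a contradiction.
\end{proof}

\subsection{The equilibrium measure is nowhere a product}

\begin{proposition}\label{noprod}
In any holomorphic chart, $\mu_f$ is singular with respect to every product $m=m_1\otimes m_2$ of Radon measures on $\C$.
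\end{proposition}

\begin{proof}
Otherwise the two measures are equivalent on a set $E$ of positive measure contained in a Pesin box $\mathcal P$. By Besicovitch's differentiation theorem, for almost every $z\in E$ there is $\theta>0$ such that
\begin{equation}\label{dens}
\big|m-\theta\mu_f|_{\mathcal P}\big|(B(z,r))=o\big(\mu_f(\mathcal P\cap B(z,r))\big)\quad\text{as }r\to0.
\end{equation}
For the same reason, we may assume that $z$ is a density point of its unstable plaque in $\mathcal P$ for $m_z^u$, and of its stable plaque for $m_z^s$.

We choose scales adapted to both directions. By Lusin's theorem, there is a compact set $\mathcal K$ of regular points, of measure at least $1-\eps$, on which $g^u$ and $g^s$ depend continuously on the point. The intervals $[\log|\lambda_n|,\log|\lambda_{n+1}|)$, $n\ge0$, from \eqref{scale} have bounded length and cover $[0,\infty)$. By Birkhoff's theorem, the union of those with $f^n(z)\in\mathcal K$ has lower density $1-O(\eps)$. The same holds for the stable direction and $f^{-1}$. For small $\eps$, the two unions share a sequence $s_i\to\infty$.

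Put $r_i=e^{-s_i}$. By \eqref{scale}, along a subsequence, suitable multiples of $g^u_z(r_i\zeta)$ and $g^s_z(r_i\zeta)$ converge locally uniformly on $\C$ to $g^u_{z'}(\alpha\zeta)$ and $g^s_{z''}(\beta\zeta)$, where $z',z''\in\mathcal K$ and $\alpha\beta\ne0$. Dilate the chart by $1/r_i$ about $z$. By the density property and \eqref{bracket}, suitable multiples of the dilates of $\mu_f|_{\mathcal P}$ converge to a Radon measure $\tau$ with
\[\supp\tau=\alpha^{-1}A^u_{z'}\times\beta^{-1}A^s_{z''}\subset E^u(z)\oplus E^s(z).\]

By \eqref{dens}, $\tau$ is also a limit of multiples of dilates of $m$. So it is a product measure for the axes of the chart. By Lemma~\ref{split}, these axes are $E^u(z)$ and $E^s(z)$ in some order. This holds for almost every $z\in E$, which contradicts Lemma~\ref{nofol}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Let $\phi$ map an open subset of $\P^2$ biholomorphically into $\C^2$, and suppose that $\nu=\phi^*\mu_f$ is not singular with respect to $\mu_h$. Apply Proposition~\ref{zoom} with $u=G_f\circ\phi$. Choose $l=l(n)$ with $q^l\le D^n<q^{l+1}$. Passing to a subsequence, we may assume that $q^l/D^n$ converges.

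Put $F_n^\pm=f^{\pm l}\circ\phi\circ\gamma_n$. The functions $G^\pm\circ F_n^\pm=q^lG^\pm\circ\phi\circ\gamma_n$ are bounded, and $G^\mp\circ F_n^\pm\to0$. As $G_f$ is proper, a subsequence of $F_n^\pm$ converges to holomorphic maps $F^\pm:2B\to K^\mp$. Since $D^{2n}\gamma_n^*\mu_h=\mu_h$, item (3) of Proposition~\ref{zoom} gives
\begin{equation}\label{prodh}
dd^c(G^+\circ F^+)\wedge dd^c(G^-\circ F^-)=c'\mu_h\neq0\quad\text{on }2B,
\end{equation}
with $c'>0$.

The same item shows that every point of $J_h\cap2B$ is a limit of points of $\supp\gamma_n^*\nu$, and $F_n^\pm$ maps these into $J_f$. So $F^\pm(J_h\cap2B)\subset J_f\subset\partial K^\mp$. Since $F^\pm$ takes its values in $K^\mp$, its Jacobian vanishes on $J_h\cap2B$. This set is not pluripolar, so the Jacobian vanishes identically.

By \eqref{prodh}, $F^+$ and $F^-$ are non-constant. So, outside a proper analytic set, they factor locally through submersions $\pi^+$ and $\pi^-$ to $\C$. If $d\pi^+\wedge d\pi^-$ vanished identically, the left side of \eqref{prodh} would be zero. Hence near some point of $J_h$, the pair $(\pi^+,\pi^-)$ is a chart, and $\mu_h$ is a product measure in this chart.

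The open set of points having such a chart has positive $\mu_h$-measure. Since $h^*\mu_h=D^2\mu_h$, it contains all non-critical preimages of its points. By ergodicity it has full measure. Proposition~\ref{noprod} now gives $\nu\perp\mu_h$, a contradiction. \qed

\subsection{End of the proof of Theorem~\ref{sets}}
Let $\phi$ be the local isomorphism under consideration, from an open subset $U$ of the space of $f$ to the space of $h$. Item (2) follows from Theorem~\ref{main} and Lemma~\ref{roof}, applied to $G_h\circ\phi$ and $G_f$ in a suitable order. It remains to prove item (3).

\smallskip
\emph{The disconnected case.} Take a saddle point $p\in J_f\cap U$. We may assume that it is fixed, with multipliers $\lambda_u,\lambda_s$. As $J_f$ is disconnected, $f$ is both stably and unstably disconnected (\cite{BS6}, see also \cite[\S3]{Du2}). So there are bounded domains $D^u,D^s\subset\C$ such that $g_p^u$ is positive on $\partial D^u$ and vanishes somewhere in $D^u$, and likewise for $g^s_p$ and $D^s$.

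In suitable coordinates at $p$, the points $f^{n}(\lambda_u^{-n}x,\lambda_s^ny)$ and $f^{-n}(\lambda_u^{-n}x,\lambda_s^ny)$ converge locally uniformly to $\psi^u_p(x)$ and $\psi_p^s(y)$ (see \cite[Lemma 4.2]{DF2}). Hence
\[q^nG_f(\lambda_u^{-n}x,\lambda_s^ny)\longrightarrow\max\big(g_p^u(x),g^s_p(y)\big).\]
For large $n$, the set $W=\lambda_u^{-n}D^u\times\lambda_s^nD^s\Subset U$ therefore has positive $\mu_f$-measure, and $\partial W\cap K_f=\varnothing$. The function $u=G_h\circ\phi$ vanishes on $J_f\cap U$, so by (F3) it vanishes on $K_f\cap W$. Lemma~\ref{roof} with $v=G_f$ contradicts Theorem~\ref{main}.

\smallskip
\emph{The hyperbolic case.} An inverse branch of an iterate of $h$ at a repelling point gives a local isomorphism $\sigma$ from $J_f$ to itself with an attracting fixed point $p\in J_f$.

By hyperbolicity, $J_f$ has local product structure \cite{BS1}, and the parametrizations $\psi^u_z,\psi^s_z$ depend continuously on $z\in J_f$ up to rotation. Every point is regular, and $A_z^u=(\psi_z^u)^{-1}(J_f)$, $A_z^s=(\psi_z^s)^{-1}(J_f)$. These sets vary continuously too, being both supports of continuously varying measures and preimages of a closed set.

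By \eqref{scale} and \eqref{bracket}, for all $z\in J_f$ and $r_i\to0$, a subsequence of $(J_f-z)/r_i$ converges to some $\alpha A^u_{z'}\times\beta A^s_{z''}\subset E^u(z)\oplus E^s(z)$. Apply this at $z$ and at $\sigma(z)$. Lemma~\ref{split} shows that $D\sigma$ preserves the pair $\{E^u,E^s\}$. Replacing $\sigma$ by $\sigma^2$, we may assume by continuity that it preserves each direction near $p$. Tangencies of a disc with a lamination are isolated unless the disc lies in a leaf \cite[Lemma 6.4]{BLS}. So $\sigma$ preserves the local stable and unstable laminations.

Choose coordinates at $p$ in which the unstable leaf of $p$ is $\{y=0\}$ and its stable leaf is $\{x=0\}$. Then $x\circ\sigma=b\,x\,(1+O(|x|+|y|))$ for some $b\neq0$. So $X=\lim b^{-n}x\circ\sigma^n$ is holomorphic near $p$, and $dX(p)=dx$.

Any other local stable leaf is a graph $x=\varphi(y)$ over a fixed disc, with $0<|\varphi|<1$. On a smaller disc, the Schwarz lemma gives
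\[\big|\log(\varphi(y)/\varphi(y'))\big|\le C\,|y-y'|\,\log(1/|\varphi(y)|).\]
Apply this to $\sigma^n(z)$ and $\sigma^n(z')$, where $z,z'$ lie on one such leaf. The factor $|y-y'|$ is exponentially small and the last factor is $O(n)$. Hence $X(z)=X(z')$. In the same way we get a function $Y$, constant on unstable leaves, with $dY(p)=dy$. The chart $(X,Y)$ contradicts Lemma~\ref{nofol}. \qed

\end{document}
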